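\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{conjecture}{\bf Conjecture}[section]

\begin{document}
\title{Pairs of elements and growth of degree\\ in division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that a division ring of characteristic zero with
uncountable centre is locally PI if any two of its elements generate a
PI ring. This is a weak form of Makar-Limanov's conjecture on free
subalgebras. Over an arbitrary centre, a division ring is locally
finite if any two of its elements generate a finite dimensional
algebra.

A sharp local form of Jacobson's theorem on bounded degree is also
obtained: if $V$ is a subspace of a division ring of characteristic
zero and all elements of $V^{2}$ have degree at most $d$ over the
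centre, then $\dim V\leq d^{2}$. This gives a positive answer to
Kurosh's problem for division rings in which degrees grow slowly.
\end{abstract}

\noindent\textit{Mathematics Subject Classification MSC2020: 16K40,
16R20, 16S10, 16P90}\\
\noindent\textit{Key words: division rings, free subalgebras, Kurosh
problem, polynomial identities}

\section{Introduction}

Makar-Limanov found a noncommutative free algebra inside the quotient
ring of the Weyl algebra \cite{mal}, and suggested that such
subalgebras are present in every sufficiently noncommutative division
ring. Recall that a ring is \emph{locally PI} if each of its finitely
generated subrings satisfies a polynomial identity.

\begin{conjecture}[Makar-Limanov \cite{ml}, Stafford; see \cite{br}]
A division ring which is not locally PI contains a free algebra of rank
two over its centre.
\end{conjecture}

The cardinality of the base field matters here. Reichstein showed that
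extending an uncountable field creates no free subalgebras in an algebra
which had none \cite{r}, and Smoktunowicz showed that this fails for
every countable field \cite{smok}. An algebraic division ring has no
free subalgebras, so Conjecture 1.1 includes a positive answer to
Kurosh's problem: \emph{is a division ring which is algebraic over its
centre locally finite?} Counterexamples to Kurosh's problem have
recently been given in the preprints \cite{openai} and \cite{khanh}.
They are countable, and both questions remain open for uncountable
centres. In that case Bell and Rogalski showed that, in characteristic
zero, a division ring without free subalgebras is left or right
algebraic over the centralizer of each of its elements \cite{br}.

Conjecture 1.1 predicts in particular that the failure of polynomial
identities can be detected on two elements. For general algebras this
is false: over every field, Golod constructed an infinite dimensional
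nil algebra on three generators in which any two elements generate a
nilpotent subalgebra \cite{golod}. Our first theorem shows that division
rings behave as predicted once a central indeterminate is added.

\begin{theorem}
Let $D$ be a division ring of characteristic zero which is not locally
PI. Then the division ring $D(t)$ of rational functions in one central
indeterminate contains two elements which generate a ring satisfying no
polynomial identity.
\end{theorem}

Specializing $t$ gives the following result.

\begin{theorem}
Let $D$ be a division ring of characteristic zero with uncountable
centre. If $D$ is not locally PI, then $D$ contains two elements which
generate a ring satisfying no polynomial identity.
\end{theorem}

Freeness does not depend on the choice of a central subfield
\cite[Lemma 1]{mlm}. Hence, over an uncountable field of characteristic
zero, it suffices to prove Conjecture 1.1 for division algebras on two
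generators. For algebraic division rings no restriction on the centre
is needed.

\begin{theorem}
Let $D$ be a division ring with centre $F$. If any two elements of $D$
generate a finite dimensional $F$-algebra, then every finite subset of
$D$ generates a finite dimensional $F$-algebra.
\end{theorem}

Thus Golod's example has no analogue among division rings, and every
counterexample to Kurosh's problem contains an infinite dimensional
subalgebra on two generators. The division rings in Theorem 1.3 were
introduced by Hai, Deo and Bien, under the name \emph{division rings of
type $2$}, as a generalization of the locally finite ones \cite{hdb}.
The two classes therefore coincide.

We next consider hypotheses on single elements. The classical positive
result is Jacobson's theorem: if all elements of $D$ have degree at most
$d$ over the centre, then $D$ has dimension at most $d^{2}$ \cite{j}.
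Bell, Drensky and Sharifi extended it to degrees over a noncentral
subfield \cite{bds}. These results need one bound for the whole division
ring. We show that a bound on the product of two subspaces is enough to
bound the dimension of one of them.

\begin{theorem}
Let $D$ be a division ring whose centre $F$ is infinite and has
characteristic zero or greater than $d$. Let $U$ and $V$ be
$F$-subspaces of $D$, and let $UV$ be the span of the products $uv$ with
$u\in U$, $v\in V$. If every element of $UV$ is algebraic of degree at
most $d$ over $F$, then
$$\min (\dim_{F}U,\ \dim_{F}V)\leq d^{2}.$$
\end{theorem}

Equality holds when $U=V=D$ has dimension $d^{2}$. A bound for the
degrees on $V$ alone gives no bound on $\dim V$: in the quotient ring of
a polynomial ring in $g$ anticommuting variables, the variables span a
$g$-dimensional space of elements with central squares. The condition on
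the characteristic is also needed. In characteristic $p$, the quotient
ring of the $g$-th Weyl algebra has a subfield of dimension $p^{g}$ over
the centre, all of whose elements have degree at most $p$.

Applying Theorem 1.4 to powers of a generating subspace, we get a
positive answer to Kurosh's problem which allows the degrees to grow.

\begin{theorem}
Let $D$ be a division ring of characteristic zero, generated as a
division ring by its centre $F$ and a finite dimensional subspace $V$
with $1\in V$. Let $d(n)$ be the supremum of the degrees over $F$ of the
elements of $V^{n}$. Then $\dim_{F}V^{n}\leq d(2n)^{2}$ for all $n$. If
$d(n)\leq n/3$ for a single $n\geq 1$, then $D$ is finite dimensional
over $F$.
\end{theorem}

In particular, if $V$ generates an algebra of exponential growth, then
$d(n)$ grows at least exponentially.

These results fall short of deciding Conjecture 1.1 or Kurosh's problem
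for uncountable centres. The two elements in Theorem 1.2 are not shown
to be free. An algebraic division ring with uncountable centre has all
$d(n)$ finite \cite{amitsur}, and Theorem 1.5 bounds these numbers from
below without excluding rapid growth.

Some of the ideas used below come from elsewhere. Lemma 2.1 refines
Albert's theorem that separable algebras over infinite fields have two
generators \cite{albert}. Passing along a chain of commuting elements is
familiar from the theory of cost of group actions \cite{gab}. The
specialization in Theorem 1.2 follows \cite{r,br}. The proof of Theorem
1.4 adapts the maximal rank argument of Flanders \cite{fl} and the
argument of Gordan and Noether on forms with vanishing Hessian
\cite{gn,bondt}.

\section{Notations}

Rings are associative and, from now on, have an identity. Throughout,
$D$ is a division ring with centre $F$. We write $[x,y]=xy-yx$. For
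$S\subseteq D$, we denote by $C_{D}(S)$ the centralizer of $S$, by
$F[S]$ the $F$-subalgebra generated by $S$, and by $\Delta (S)$ the
division subring generated by $S$. We call $S$ a \emph{PI set} if the
subring generated by $S$ satisfies a monic polynomial identity. A
division ring of dimension $n^{2}$ over its centre is said to have
\emph{degree} $n$.

By $D(t_{1},\ldots ,t_{m})$ we denote the quotient division ring of the
polynomial ring $D[t_{1},\ldots ,t_{m}]$ in central indeterminates. Its
centre is $F(t_{1},\ldots ,t_{m})$ \cite[Section 2.1]{cohn}, and the
partial derivatives extend to derivations of it. Elements of $D$ which
are linearly independent over $F$ remain so over
$F(t_{1},\ldots ,t_{m})$.

For a finite extension of fields $Z/K$ put
$r(Z/K)=\dim_{Z}\Omega_{Z/K}$, where $\Omega_{Z/K}$ is the module of
differentials. This number is zero for separable extensions. For
$K\subseteq Z\subseteq Z'$, the first exact sequence of differentials
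gives
\begin{equation}\label{tower}
r(Z'/K)\leq r(Z'/Z)+r(Z/K).
\end{equation}

\begin{lemma}
Let $K$ be an infinite field and let $\Delta$ be a finite dimensional
division $K$-algebra with centre $Z$ and degree $n$. Put $r=r(Z/K)$.

{\rm (a)} If $\Delta$ is generated over $K$ by two elements, then
$r\leq 2n^{2}$.

{\rm (b)} Let $a\in \Delta \setminus Z$ be separable over $K$. If $r=0$
or $r\leq n^{2}/2-2n$, then $\Delta =K[a,y]$ for some $y\in \Delta$.
\end{lemma}
{\bf Proof.} Let $\bar K$ be an algebraic closure of $K$ and let
$R_{1},\ldots ,R_{s}$ be the local factors of $Z\otimes_{K}\bar K$, with
maximal ideals $J_{1},\ldots ,J_{s}$. Since
$J_{i}/J_{i}^{2}\cong \Omega_{Z/K}\otimes_{Z}\bar K$, the least number
of generators of the $\bar K$-algebra $R_{i}$ is $r$. Matrix units lift
modulo nilpotent ideals, so
$$\Delta \otimes_{K}\bar K\cong M_{n}(R_{1})\times \cdots \times
M_{n}(R_{s}).$$
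If two matrices generate $M_{n}(R_{1})$, then their $2n^{2}$ entries
generate $R_{1}$. This proves (a).

In (b), the condition that $a$ and $y$ generate the algebra says that
the words in $a,y$ of length at most $\dim_{K}\Delta$ span it. This is a
Zariski open condition on $y$. As $K$ is infinite, it suffices to find
$y$ in $\Delta \otimes_{K}\bar K$.

Since $a$ is separable over $K$, we may assume that in each factor it is
a diagonal matrix with entries in $\bar K$. Let $e\geq 2$ be the degree
of $a$ over $Z$. The reduced characteristic polynomial of $a$ is a power
of its minimal polynomial over $Z$. Hence in each factor $a$ has $e$
distinct eigenvalues, each occurring $n/e$ times. Call a position
$(j,k)$ in a factor \emph{free} if the $j$-th and $k$-th diagonal
entries of $a$ differ. Each factor has at least $n^{2}/2$ free
positions, and they are the edges, taken in both directions, of a
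connected graph on $\{1,\ldots ,n\}$.

Define $y$ as follows. Its $sn$ diagonal entries are pairwise distinct
elements of $\bar K$. In the $i$-th factor choose a spanning tree of the
graph, and put $1$ in the corresponding $2(n-1)$ free positions. Put
generators of $R_{i}$ in $r$ further free positions, which exist by
assumption. All other entries are zero.

The algebra generated by $a$ and $y$ contains the spectral idempotents
$\varepsilon_{\mu}$ of $a$. So it contains
$\sum_{\mu}\varepsilon_{\mu}y\varepsilon_{\mu}$, which is the diagonal
part of $y$. It therefore contains every diagonal matrix unit $e_{jj}$
of every factor, and hence every $e_{jj}ye_{kk}$. The entries on the
trees give all matrix units, and the remaining entries give the rings
$R_{i}$. This proves (b).

\begin{lemma}
Let $x\in D$ be separable algebraic over $F$, with minimal polynomial
$P$, and let $B=C_{D}(x)$. There is a $B$-bimodule map
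$E:D\rightarrow B$ with the following property. If $\partial$ is a
derivation of $D$, and $\delta$ is the unique derivation of the field
$F[x]$ which agrees with $\partial$ on $F$, then
$$E(\partial x)=-P'(x)^{-1}P^{\partial}(x)=\delta x.$$
Here $P^{\partial}$ is obtained by applying $\partial$ to the
coefficients of $P$.
\end{lemma}
{\bf Proof.} Write $(P(X)-P(Y))/(X-Y)=\sum p_{ij}X^{i}Y^{j}$ and put
$$E(y)=P'(x)^{-1}\sum p_{ij}x^{i}yx^{j}.$$
Then $[x,E(y)]=P'(x)^{-1}[P(x),y]=0$, and $E$ commutes with left and
right multiplication by elements of $B$. Every derivation of $D$
preserves $F$. Applying $\partial$ to $P(x)=0$ gives
$P^{\partial}(x)+P'(x)E(\partial x)=0$, and applying $\delta$ gives
$P^{\partial}(x)+P'(x)\delta x=0$.

\section{Some results from other papers}

We collect here the classical theorems needed in Sections 4 and 5.

\begin{theorem}[Kaplansky, Posner; see \cite{rowen}]
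If $S\subseteq D$ is a PI set, then $\Delta (S)$ is finite dimensional
over its centre. In particular it satisfies a standard identity.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.7]{ba2}, \cite[(15.4)]{lam}}]
{\rm (a)} If an algebra $R$ over a field $Z$ contains a finite
dimensional central simple $Z$-algebra $\Delta$, then
$R=\Delta \otimes_{Z}C_{R}(\Delta )$.

{\rm (b)} If $\Delta$ is a finite dimensional $F$-subalgebra of $D$,
then $D$ has left and right dimension $\dim_{F}\Delta$ over
$C_{D}(\Delta )$, and $C_{D}(C_{D}(\Delta ))=\Delta$.
\end{theorem}

\begin{theorem}[{\cite[(13.11), (15.11), (13.17)]{lam}}]
{\rm (a)} A division ring which is algebraic over a finite central
subfield is commutative.

{\rm (b)} A noncommutative division ring which is algebraic over its
centre has a noncentral element which is separable over the centre.

{\rm (c)} A proper division subring of a division ring which is
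invariant under all inner automorphisms is central.
\end{theorem}

\begin{theorem}[{\cite[Lemma 2.4, Theorem 2.5]{kl}, \cite{ssw}}]
Let $A$ be an algebra generated by a finite dimensional subspace $V$
with $1\in V$. If $\dim V^{j}/V^{j-1}\leq j$ for some $j\geq 1$, then
$A$ has Gelfand--Kirillov dimension at most one, and hence is a PI
algebra.
\end{theorem}

\section{Centralizers}

In this section we show that, under the hypotheses on pairs, a PI set or
a finite dimensional subalgebra can be enlarged by an element which
commutes with a suitable noncentral element of it.

\begin{lemma}
If $T$ is a PI set in $D$, then $C_{D}(C_{D}(T))$ is a PI ring.
\end{lemma}
{\bf Proof.} By Theorem 3.1, $\Delta =\Delta (T)$ is finite dimensional
over its centre $Z$. Put $C=C_{D}(T)=C_{D}(\Delta )$. By Theorem 3.2(a),
$C_{D}(Z)=\Delta \otimes_{Z}C$. Since $Z\subseteq C$, we have
$C_{D}(C)\subseteq C_{D}(Z)$. Hence $C_{D}(C)=\Delta \otimes_{Z}Z'$,
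where $Z'$ is the centre of $C$. This ring is finite dimensional over
$Z'$.

\begin{lemma}
Suppose that $D$ has characteristic zero and that any two elements of
$D(t)$ form a PI set. Let $c_{0},\ldots ,c_{k}\in D$ commute with each
other. Then every element of $D(t)$ which commutes with
$\theta =c_{0}+c_{1}t+\cdots +c_{k}t^{k}$ commutes with each $c_{i}$.
\end{lemma}
{\bf Proof.} Any two elements $\varphi ,v\in D(t)$ lie in a division
ring which is finite dimensional over its centre. There, left and right
multiplication by $\varphi$ are commuting semisimple operators in
characteristic zero, so their difference is semisimple. Hence
\begin{equation}\label{ss}
[\varphi ,[\varphi ,v]]=0\quad \mbox{implies}\quad [\varphi ,v]=0.
\end{equation}

Let $\partial =d/dt$. Suppose that $\varphi$ commutes with
$\partial \varphi$ and with $u$. Differentiating $[\varphi ,u]=0$ gives
$$[\partial \varphi ,u]=-[\varphi ,\partial u].$$
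The left side commutes with $\varphi$, so both sides vanish by
(\ref{ss}). Thus $u$ commutes with $\partial \varphi$.

All derivatives of $\theta$ commute with each other. By induction, an
element which commutes with $\theta$ commutes with every
$\partial^{j}\theta$. Each $c_{i}$ is a ${\mathbb Q}[t]$-linear
combination of these derivatives, and the lemma follows.

\begin{lemma}
Let $D$ be as in Lemma $4.2$ and let $S\subseteq D$ be a finite PI set.
Let $a$ be a noncentral element of $\Delta (S)$, and let $c\in D$
commute with $a$. Then $S\cup \{c\}$ is a PI set.
\end{lemma}
{\bf Proof.} Let $\Delta =\Delta (S)$ have centre $Z$ and degree $n$. By
Lemma 2.1(b) with $K=Z$, there is $y$ with $\Delta =Z[a,y]$. Subtracting
an element of $Z$, we may assume that $y$ has reduced trace zero. Choose
$z_{1},\ldots ,z_{k}\in Z$ such that $S$ lies in the subring generated
by $a,y,z_{1},\ldots ,z_{k}$. In $D(t)$ put
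$$\theta =a+ct,\qquad \zeta =z_{1}t+\cdots +z_{k}t^{k},\qquad
\eta =y+\zeta .$$

We claim that $\zeta$ lies in $\Delta_{0}=\Delta (\{a,\eta \})$. The
ring $\Delta_{1}=\Delta \otimes_{Z}Z(t)$ is a division subring of $D(t)$
with centre $Z(t)$ and degree $n$. It is generated over $Z(t)$ by $a$
and $\eta$. So the centre $Z_{0}$ of $\Delta_{0}$ lies in $Z(t)$, and
multiplication gives a surjection
$\Delta_{0}\otimes_{Z_{0}}Z(t)\rightarrow \Delta_{1}$. This is an
isomorphism because its source is simple. Reduced traces are preserved
by extension of scalars, so the reduced trace of $\eta$ in $\Delta_{1}$
belongs to $Z_{0}$. This trace equals $n\zeta$, which proves the claim.

Now let $u\in D(t)$ commute with $\theta$ and $\eta$. By Lemma 4.2, $u$
commutes with $a$ and $c$. By the claim it commutes with $\zeta$, and so
with $y$. By Lemma 4.2 again it commutes with $z_{1},\ldots ,z_{k}$.
Therefore
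$$S\cup \{c\}\subseteq C_{D(t)}(C_{D(t)}(\{\theta ,\eta \})).$$
The right side is a PI ring by Lemma 4.1 applied to $D(t)$.

\medskip
For algebraic division rings the primitive element theorem will take
the place of Lemma 4.2. Inseparable centres are handled by the next
lemma.

\begin{lemma}
Suppose that $F$ is infinite, that $\dim_{F}D=\infty$, and that any two
elements of $D$ generate a finite dimensional $F$-algebra. Let $\Delta$
be a finite dimensional $F$-subalgebra of $D$. Then $C_{D}(\Delta )$ is
not commutative. Moreover, $\Delta$ lies in a finite dimensional
subalgebra whose centre $Z^{+}$ and degree $n_{+}$ satisfy
$r(Z^{+}/F)\leq n_{+}^{2}/2-2n_{+}$.
\end{lemma}
{\bf Proof.} If $C_{D}(\Delta )$ were commutative, it would lie in
$C_{D}(C_{D}(\Delta ))=\Delta$. Then $D$ would be finite dimensional by
Theorem 3.2(b).

Let $\Delta$ have centre $Z$ and degree $n$, and put
$\rho (\Delta )=r(Z/F)/n^{2}$. Choose noncommuting
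$u,v\in C_{D}(\Delta )$. The algebra $\Delta '=Z[u,v]=Z\cdot F[u,v]$ is
finite dimensional. Let $Z'\supseteq Z$ be its centre and $n'\geq 2$ its
degree. Then $\Delta \Delta '\cong \Delta \otimes_{Z}\Delta '$ has
centre $Z'$ and degree $nn'$. By Lemma 2.1(a),
$r(Z'/Z)\leq 2n'^{2}$. Together with (\ref{tower}) this gives
$$\rho (\Delta \Delta ')\leq \frac{\rho (\Delta )}{4}+\frac{2}{n^{2}}.$$
When this step is repeated, the degrees tend to infinity and $\rho$
tends to zero. So the required inequality holds after finitely many
steps.

\begin{lemma}
Let $D$ and $\Delta$ be as in Lemma $4.4$. Let $a\in \Delta$ be
separable over $F$ and not central in $\Delta$, and let $c\in D$ commute
with $a$. Then $\Delta$ and $c$ generate a finite dimensional
$F$-algebra.
\end{lemma}
{\bf Proof.} By Lemma 4.4 and Lemma 2.1(b), $\Delta \subseteq F[a,y]$
for some $y\in D$. The field $F[a,c]$ is a finite extension of $F$, and
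one of its two generators is separable. By the primitive element
theorem, $F[a,c]=F[\theta ]$ for some $\theta$. Thus $\Delta$ and $c$
lie in $F[\theta ,y]$, which is finite dimensional by assumption.

\section{The main results}

Theorems 1.1 and 1.3 have the same final step: we join a new element to
an old noncentral one through an element commuting with both. Theorem
1.4 is independent of Section 4.

\medskip\noindent
{\bf Proof of Theorem $1.1$.} Suppose that any two elements of $D(t)$
form a PI set. We show that if $S\subseteq D$ is a finite PI set and
$c\in D$, then $S\cup \{c\}$ is a PI set. By induction, $D$ is then
locally PI.

Suppose first that the elements $s_{0},\ldots ,s_{k}$ of $S$ commute,
and put $\theta =\sum s_{i}t^{i}$. By Lemma 4.2, $S\cup \{c\}$ lies in
the double centralizer of $\{\theta ,c\}$ in $D(t)$. This is a PI ring
by Lemma 4.1.

Otherwise choose $a\in S$ which is not central in $\Delta (S)$, and put
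$C=C_{D}(\{a,c\})$. If $C$ centralizes $S$, then
$S\cup \{c\}\subseteq C_{D}(C)$, which is a PI ring by Lemma 4.1. If
not, choose $b\in C$ which does not centralize $S$. Since $b$ commutes
with $a$, Lemma 4.3 shows that $S'=S\cup \{b\}$ is a PI set. Now $b$ is
not central in $\Delta (S')$, and $c$ commutes with $b$. By Lemma 4.3
again, $S'\cup \{c\}$ is a PI set.

\medskip\noindent
{\bf Proof of Theorem $1.2$.} Suppose that any two elements of $D$ form
a PI set. By Theorem 1.1, it suffices to prove the same for any
$x,y\in D(t)$.

For $\lambda \in F$, the order of vanishing at $t=\lambda$ is a discrete
valuation of $D(t)$ with residue ring $D$. A nonzero polynomial over $D$
has finitely many roots in $F$. Hence each nonzero element of $D(t)$ is
a unit for all but finitely many of these valuations. In particular, the
residues $x(\lambda ),y(\lambda )\in D$ are defined for all but finitely
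many $\lambda$. The ring they generate satisfies a standard identity, by
Theorem 3.1. Since $F$ is uncountable, one standard polynomial serves
for infinitely many $\lambda$. Every value of this polynomial on the
ring generated by $x$ and $y$ has residue zero at all these $\lambda$,
and so is zero.

\medskip\noindent
{\bf Proof of Theorem $1.3$.} We may assume that $\dim_{F}D=\infty$.
Then $F$ is infinite by Theorem 3.3(a). By Theorem 3.3(b) there are
noncommuting $a,a'\in D$ with $a$ separable over $F$. Let $\Delta$ be a
finite dimensional subalgebra containing $a$ and $a'$, and let $c\in D$.
It suffices to show that $\Delta$ and $c$ generate a finite dimensional
algebra, because we can start from $F[a,a']$ and add elements one at a
time.

Put $C=C_{D}(F[a,c])$, and let $Z$ be its centre. By Lemma 4.4, $C$ is
not commutative, so some $z\in C\setminus Z$ is separable over $Z$. In
characteristic $p$ we have $Z[z^{p^{j}}]=Z[z]$ for all $j$, so after
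replacing $z$ by such a power we may assume that $z$ is separable over
$F$. The elements of $C$ which are separable over $F$ therefore generate
a noncentral division subring of $C$. It is invariant under the inner
automorphisms of $C$, so it equals $C$ by Theorem 3.3(c).

If $C$ centralizes $\Delta$, then $\Delta \subseteq C_{D}(C)=F[a,c]$ and
we are done. Otherwise some $b\in C$ which is separable over $F$ does
not centralize $\Delta$. Since $b$ commutes with $a$, Lemma 4.5 shows
that $\Delta$ and $b$ generate a finite dimensional algebra $\Delta '$.
The element $b$ is not central in $\Delta '$ and commutes with $c$. By
Lemma 4.5 again, $\Delta '$ and $c$ generate a finite dimensional
algebra.

\medskip\noindent
{\bf Proof of Theorem $1.4$.} Suppose that the theorem fails. Passing to
subspaces, we may assume that $U$ and $V$ have bases
$u_{1},\ldots ,u_{N}$ and $v_{1},\ldots ,v_{N}$, where $N=d^{2}+1$. Let
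$w_{1},\ldots ,w_{m}$ be a basis of $UV$, and write
$u_{k}v_{l}=\sum_{i}c_{kli}w_{i}$ with $c_{kli}\in F$. We will find a
nonzero nilpotent element in the division ring
$\tilde D=D(t_{1},\ldots ,t_{m})$.

Let $L=F(t_{1},\ldots ,t_{m})$ be the centre of $\tilde D$, and put
$$x=t_{1}w_{1}+\cdots +t_{m}w_{m}.$$
The coordinates of $1,x,\ldots ,x^{d}$ in an $F$-basis of $D$ are
polynomials in the $t_{i}$. All minors of order $d+1$ of the matrix of
these coordinates vanish on $F^{m}$, and hence are zero. So $x$ is
algebraic over $L$, of some degree $e\leq d$. It is separable by the
assumption on the characteristic. Let $P$ be its minimal polynomial, let
$M=L[x]$ and $B=C_{\tilde D}(x)$, and let $E:\tilde D\rightarrow B$ be
the map of Lemma 2.2.

Let $\partial_{i}=\partial /\partial t_{i}$, a derivation of $\tilde D$.
Let $\delta_{i}$ be the derivation of the field $M$ which agrees with
$\partial_{i}$ on $L$. The $\delta_{i}$ commute with each other, because
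their commutators vanish on $L$. Since $\partial_{i}x=w_{i}$, Lemma 2.2
gives $E(w_{i})=\delta_{i}x$. Consider the $N\times N$ matrix $H$ with
entries
\begin{equation}\label{h}
h_{kl}=E(u_{k}v_{l})=\sum_{i}c_{kli}\,\delta_{i}x\in M.
\end{equation}

We first show that $H$ has rank at most $e$ over $M$. By Theorem 3.2(b),
$\tilde D$ has a left $B$-basis $g_{1},\ldots ,g_{e}$. If
$u_{k}=\sum_{j}b_{kj}g_{j}$ with $b_{kj}\in B$, then
$h_{kl}=\sum_{j}b_{kj}E(g_{j}v_{l})$. So $H$ is the product of an
$N\times e$ matrix and an $e\times N$ matrix over the division ring $B$.
As $M\subseteq B$, no submatrix of $H$ of order $e+1$ is invertible over
$M$.

The row and column spaces of $H$ therefore have dimension at most
$e^{2}<N$ over $L$. Hence there are a nonzero row $\alpha$ and a nonzero
column $\beta$, both with entries in $L$, such that
$$\alpha H=0,\qquad H\beta =0.$$
Choose each of them with as few nonzero entries as possible, and with
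one entry equal to $1$. Put
$$w=\Big(\sum_{k}\alpha_{k}u_{k}\Big)\Big(\sum_{l}\beta_{l}v_{l}\Big)
=\sum_{i}f_{i}w_{i},\qquad
f_{i}=\sum_{k,l}\alpha_{k}\beta_{l}c_{kli}\in L.$$
Both factors are nonzero, so $w\neq 0$. Since the $f_{i}$ are central,
$\partial =\sum f_{i}\partial_{i}$ is a derivation of $\tilde D$, and
$\partial x=w$. The derivation of $M$ which agrees with $\partial$ on
$L$ is $\delta =\sum f_{i}\delta_{i}$.

By (\ref{h}), $\delta x=\alpha H\beta =0$. Lemma 2.2 now gives
$P^{\partial}(x)=0$. The polynomial $P^{\partial}$ has degree less than
$e$, so
\begin{equation}\label{p}
P^{\partial}=0.
\end{equation}

Next we show that $\partial w=0$. Apply $\delta_{j}$ to
$\alpha H\beta =0$. The terms $(\delta_{j}\alpha )H\beta$ and
$\alpha H(\delta_{j}\beta )$ vanish, so
$$0=\alpha (\delta_{j}H)\beta =\sum_{i}f_{i}\,\delta_{j}\delta_{i}x
=\sum_{i}f_{i}\,\delta_{i}\delta_{j}x=\delta (\delta_{j}x).$$
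This holds for all $j$, so $\delta H=0$ by (\ref{h}). Applying $\delta$
to $\alpha H=0$ we get $(\partial \alpha )H=0$. The row
$\partial \alpha$ has entries in $L$ and has fewer nonzero entries than
$\alpha$. Hence $\partial \alpha =0$. In the same way
$\partial \beta =0$. It follows that $\partial f_{i}=0$ for all $i$, so
$\partial w=0$.

From $\partial x=w$ and $\partial w=0$ we get
$\partial^{e}(x^{e})=e!\,w^{e}$, and $\partial^{e}(x^{j})=0$ for $j<e$.
By (\ref{p}), applying $\partial^{e}$ to $P(x)=0$ gives $e!\,w^{e}=0$.
As $e!\neq 0$ in $F$ and $w\neq 0$, this is a contradiction.

\medskip\noindent
{\bf Proof of Theorem $1.5$.} If $d(2n)$ is finite, the inequality
$\dim_{F}V^{n}\leq d(2n)^{2}$ is Theorem 1.4 applied to $V^{n}$ and
$V^{n}$. Otherwise there is nothing to prove.

Suppose that $\dim_{F}D=\infty$. By Theorem 3.1, $F[V]$ is not a PI
algebra. By Theorem 3.4, $\dim V^{j}/V^{j-1}\geq j+1$ for all $j\geq 1$,
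so $\dim V^{k}\geq (k+1)(k+2)/2$ for all $k\geq 0$. Given $n\geq 1$, let
$k$ be the integer part of $n/2$. Then
$$d(n)^{2}\geq d(2k)^{2}\geq \frac{(k+1)(k+2)}{2}>\frac{n^{2}}{8},$$
and so $d(n)>n/3$.

\begin{thebibliography}{99}
\bibitem{albert} A. A. Albert, Two element generation of a separable
algebra, Bull. Amer. Math. Soc. {\bf 50} (1944), 786--788.
\bibitem{amitsur} S. A. Amitsur, Algebras over infinite fields, Proc.
Amer. Math. Soc. {\bf 7} (1956), 35--48.
\bibitem{bds} J. P. Bell, V. Drensky, Y. Sharifi, Shirshov's theorem and
division rings that are left algebraic over a subfield, J. Pure Appl.
Algebra {\bf 217} (2013), 1605--1610.
\bibitem{br} J. P. Bell, D. Rogalski, Free subalgebras of division
algebras over uncountable fields, Math. Z. {\bf 277} (2014), 591--609.
\bibitem{bondt} M. de Bondt, Quasi-translations and singular Hessians,
arXiv:1501.05168.
\bibitem{cohn} P. M. Cohn, Skew Fields. Theory of General Division
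Rings, Cambridge University Press, Cambridge, 1995.
\bibitem{fl} H. Flanders, On spaces of linear transformations with
bounded rank, J. London Math. Soc. {\bf 37} (1962), 10--16.
\bibitem{gab} D. Gaboriau, Co\^ut des relations d'\'equivalence et des
groupes, Invent. Math. {\bf 139} (2000), 41--98.
\bibitem{golod} E. S. Golod, On nil-algebras and finitely approximable
$p$-groups, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 28} (1964), 273--276.
\bibitem{gn} P. Gordan, M. Noether, Ueber die algebraischen Formen,
deren Hesse'sche Determinante identisch verschwindet, Math. Ann.
{\bf 10} (1876), 547--568.
\bibitem{hdb} Bui Xuan Hai, Trinh Thanh Deo, Mai Hoang Bien, On
subgroups in division rings of type 2, arXiv:1007.0791.
\bibitem{j} N. Jacobson, Structure theory for algebraic algebras of
bounded degree, Ann. of Math. (2) {\bf 46} (1945), 695--707.
\bibitem{ba2} N. Jacobson, Basic Algebra II, second edition, Freeman,
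New York, 1989.
\bibitem{khanh} Huynh Viet Khanh, Some classes of division rings,
preprint, arXiv:2612.32240.
\bibitem{kl} G. R. Krause, T. H. Lenagan, Growth of Algebras and
Gelfand--Kirillov Dimension, revised edition, Amer. Math. Soc.,
Providence, 2000.
\bibitem{lam} T. Y. Lam, A First Course in Noncommutative Rings, second
edition, Springer-Verlag, New York, 2001.
\bibitem{mal} L. Makar-Limanov, The skew field of fractions of the Weyl
algebra contains a free noncommutative subalgebra, Comm. Algebra
{\bf 11} (1983), 2003--2006.
\bibitem{ml} L. Makar-Limanov, On free subobjects of skew fields,
Methods in Ring Theory (Antwerp, 1983), Reidel, Dordrecht, 1984,
281--285.
\bibitem{mlm} L. Makar-Limanov, P. Malcolmson, Free subalgebras of
enveloping fields, Proc. Amer. Math. Soc. {\bf 111} (1991), 315--322.
\bibitem{openai} OpenAI, A counterexample to Kurosh's division-ring
problem, preprint, September 2026, github.com/openai/math.
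\bibitem{r} Z. Reichstein, On a question of Makar-Limanov, Proc. Amer.
Math. Soc. {\bf 124} (1996), 17--19.
\bibitem{rowen} L. H. Rowen, Polynomial Identities in Ring Theory,
Academic Press, New York, 1980.
\bibitem{ssw} L. W. Small, J. T. Stafford, R. B. Warfield, Affine
algebras of Gelfand--Kirillov dimension one are PI, Math. Proc.
Cambridge Philos. Soc. {\bf 97} (1985), 407--414.
\bibitem{smok} A. Smoktunowicz, Makar-Limanov's conjecture on free
subalgebras, Adv. Math. {\bf 222} (2009), 2107--2116.
\end{thebibliography}
\end{document}
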